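\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\def\SQ{\mathbb Q}
\def\SZ{\mathbb Z}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\eps{\varepsilon}
\def\lt{\otimes^{\mathbf L}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\gld}{gl.dim}
\DeclareMathOperator{\wdim}{w.dim}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

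\begin{document}
\title[Flat Dimension and Factoriality in Krull Domains]
{Flat Dimension and Factoriality\\ in Krull Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimensions in which the Auslander--Buchsbaum theorem on
unique factorization holds for Krull and Mori domains. A Mori domain of
global dimension at most three is a coherent, locally factorial Krull
domain. In contrast, every abelian group is the divisor class group of a
local Krull domain of weak global dimension at most three, which can be
taken of global dimension at most four if the group is countable.
Non-factorial examples of Krull dimension two exist in every
characteristic. Normality lasts exactly one dimension longer: a Mori domain
of global dimension at most four is integrally closed, and one of global
dimension five need not be.
\end{abstract}

\maketitle

\section*{Introduction}

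All rings in this paper are commutative, and local rings are not assumed to
be Noetherian. The letter $D$ denotes an integral domain and $K$ its
quotient field. We write $\pd$ and $\fd$ for the projective and the flat
dimension of a module, and $\gld$ and $\wdim$ for the global and the weak
global dimension of a ring.

A basic problem about flat ideals is to decide when they are invertible. It
was studied by J.D.~Sally \& W.V.~Vasconcelos \cite{SV} (1975), S.~Glaz \&
W.V.~Vasconcelos \cite{GV} (1977), M.~Zafrullah \cite{Z} (1990) and
G.~Picozza \& F.~Tartarone \cite{PT} (2010). One conclusion of this work is
that, for flat ideals, finite generation up to divisorial closure is as good
as finite generation. In particular, the nonzero flat ideals are invertible
in every Krull domain, and more generally in every \emph{Mori domain}, that
is, a domain with the ascending chain condition on integral divisorial
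ideals.

Over a Noetherian domain much more is true: a divisorial ideal is
invertible as soon as it has \emph{finite flat dimension}. This result of
R.E.~MacRae \cite{MR} (1965) contains the theorem of M.~Auslander \&
D.A.~Buchsbaum \cite{AB} (1959) that regular local rings are factorial.
Since the factorial domains are exactly the Krull domains with trivial
class group, the natural form of that theorem without Noetherian hypotheses
is the following question.

\medskip
\emph{Is every local Krull domain of finite global dimension factorial?}
\medskip

The answer is yes for coherent rings, because a coherent local ring of
finite weak global dimension is a GCD domain
\cite[Corollary 6.2.10]{Glaz}. It is also yes in dimension two.
W.V.~Vasconcelos \cite{V} (1972) described the local rings of global
dimension two, and Hu Sheng \cite{Hu} (1973) proved that Krull domains of
global dimension two are Noetherian. In weak global dimension two the
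divisorial ideals of a Krull domain are flat, so \cite{SV} applies. On the
other hand, the perfect closure of a local ring of a variety over a perfect
field of characteristic $p$ has finite global dimension \cite[\S 11]{BS},
and it need not even be integrally closed (take a node). But in such a ring
every element is a $p$-th power, so these examples say nothing about Krull
or Mori domains. We know of no earlier answer to the question in general.

In this paper we show that the answer is negative, and we find the exact
point at which factoriality is lost. We do the same for normality. For a
Mori domain $D$ the outcome is as follows.

\medskip
\begin{center}
\begin{tabular}{l|c|c}
 & holds whenever & can fail when\\ \hline
locally factorial & $\wdim D\le2$ or $\gld D\le 3$ & $\wdim D=3$, $\gld D=4$\\
integrally closed & $\wdim D\le3$ or $\gld D\le 4$ & $\wdim D=4$, $\gld D=5$
\end{tabular}
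\end{center}
\medskip

In Section \ref{sec:pd} we prove the positive statements. In any domain, a
$t$-invertible $t$-ideal of projective dimension at most one is invertible
(Theorem \ref{thm:pd1}). Hence the $t$-class group of a domain of global
dimension at most three is its Picard group (Corollary \ref{cor:three}).
The middle column of the table is Theorem \ref{thm:mori}.

In Section \ref{sec:three} we give a criterion for a local domain to have
weak global dimension at most three. We use it to construct, in every
characteristic, two-dimensional local Krull domains of global dimension
four with any nontrivial finite cyclic class group (Theorem
\ref{thm:cyclic}), and a Mori domain of global dimension five which is not
integrally closed (Example \ref{ex:mori}).

In Section \ref{sec:class} we show that, past the threshold, no restriction
on the class group remains. Every local Krull domain containing $\SQ$ is
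dominated by a local Krull domain of weak global dimension at most three
with the same class group (Theorem \ref{thm:main}). In particular, every
abelian group occurs (Theorem \ref{thm:groups}). This is an analogue, for
local rings of finite weak global dimension, of the theorem of L.~Claborn
\cite{Cl} (1966) on Dedekind domains.

\section{Divisorial ideals and projective dimension}\label{sec:pd}

We begin by fixing the terminology. For nonzero fractional ideals $I,J$ of
$D$, put $(I:J)=\{c\in K\mid cJ\subseteq I\}$, $I^{-1}=(D:I)$ and
$I_v=(I^{-1})^{-1}$. Let $I_t$ be the union of the ideals $H_v$, with
$H\subseteq I$ nonzero and finitely generated. Then $I$ is called:

\begin{itemize}
\item \emph{divisorial} if $I=I_v$, and a \emph{$t$-ideal} if $I=I_t$;
\item \emph{$t$-finite} if $I_t=H_t$ for some finitely generated
$H\subseteq I$;
\item \emph{$t$-invertible} if $(II^{-1})_t=D$;
\item a \emph{GV-ideal} if $I\subseteq D$, $I$ is finitely generated and
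$I^{-1}=D$.
\end{itemize}

Products and localizations of GV-ideals are GV-ideals. The
\emph{$t$-class group} $\Cl(D)$ consists of the $t$-invertible $t$-ideals
modulo the principal ones, and it contains $\Pic(D)$. For a Krull domain it
is the usual divisor class group. A \emph{Pr\"ufer $v$-multiplication
domain} is a domain whose nonzero finitely generated ideals are
$t$-invertible; Krull domains are examples. A domain is Mori if and only if
each nonzero ideal $I$ contains a finitely generated ideal $H$ with
$H^{-1}=I^{-1}$, and then all its nonzero ideals are $t$-finite. Our
references for Krull and Mori domains are \cite{F} and \cite{Ba}.

By a \emph{second syzygy} we mean the kernel of a homomorphism between
finitely generated free modules. Equivalently, it is a module
$W\cap D^N$, where $W$ is a subspace of $K^N$. If
$H=(h_1,\dots,h_N)\neq0$, the map $c\mapsto(ch_1,\dots,ch_N)$ identifies
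$H^{-1}$ with a second syzygy. For $n\geq0$, we have $\wdim D\le n+2$ if
and only if $\fd M\le n$ for every second syzygy $M$. If $\gld D\le n+2$,
then $\pd M\le n$ for every such $M$.

Our starting point is the following known result
(\cite[Proposition 1]{Z}, \cite[Proposition 1.2]{PT}).

\begin{proposition}\label{prop:flat}
A nonzero flat $t$-finite ideal is invertible.
\end{proposition}

To pass to projective dimension one we need a finiteness criterion.

\begin{lemma}\label{lem:finite}
Let $M$ be a torsion-free $D$-module with $\pd M\le1$. Suppose that
$JM\subseteq M_0$ for some GV-ideal $J$ and some finitely generated
submodule $M_0$ of $M$. Then $M$ has a resolution $0\to F'\to P'\to M\to0$
by finitely generated projective modules.
\end{lemma}

\begin{proof}
We make two observations. First, a submodule of finite rank of a free
module lies in the span of finitely many basis elements, namely those
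occurring in a maximal independent subset. In particular, a projective
module of finite rank is finitely generated. Second,
$\Ext^1_D(M/M_0,L)=0$ for every free module $L$. Indeed, $L\otimes K$ is
injective, so this group is a quotient of $\Hom_D(M/M_0,L\otimes K/D)$, and
no nonzero element of $K/D$ is killed by $J$.

Now take a resolution $0\to F\to P\to M\to0$ with $P$ projective and $F$
free. Let $P_0\subseteq P$ be a finitely generated submodule with image
$M_0$. By the first observation, $F=F'\oplus F''$ with $F',F''$ free, $F'$
finitely generated and $P_0\cap F\subseteq F'$. The projection $F\to F''$
extends to a map $P_0+F\to F''$ vanishing on $P_0$. Since
$P/(P_0+F)\cong M/M_0$, the second observation extends it further to a map
$P\to F''$. Let $P'$ be the kernel of this map. Then $P=P'\oplus F''$,
$F'\subseteq P'$ and $M\cong P'/F'$. Thus $P'$ is projective of finite
rank, and so it is finitely generated.
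\end{proof}

\begin{theorem}\label{thm:pd1}
Let $I$ be a $t$-invertible $t$-ideal of a domain $D$. Then $I$ is
isomorphic to a second syzygy. If $\pd I\le1$, then $I$ is invertible.
\end{theorem}

\begin{proof}
There are finitely generated ideals $I_0\subseteq I$ and
$H\subseteq I^{-1}$ such that $J=I_0H$ is a GV-ideal. If
$0\ne c\in H^{-1}$, then $cJ\subseteq I_0$, whence $cD=(cJ)_v\subseteq I$.
So $I=H^{-1}$ and $JI\subseteq I_0$. This proves the first assertion.

Assume $\pd I\le1$. By Lemma \ref{lem:finite}, $I$ has a resolution of
length one by finitely generated projective modules, and we can conclude
by the usual argument with minors (cf.\ \cite{MR}). The relations above are
preserved by localization, so we may suppose that $D$ is local and that
there is an exact sequence
$$0\to D^n\xrightarrow{\ \psi\ }D^{n+1}\to I\to0 .$$
The row of generators of $I$ and the row of signed maximal minors of $\psi$
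both span the left kernel of $\psi$ over $K$. So the ideal
$\mathfrak b\subseteq D$ generated by these minors is isomorphic to $I$,
and hence is divisorial. Let $f=ih\neq0$, with $i\in I_0$ and $h\in H$.
Then $ID_f=iD_f$ is free, so $\psi$ splits over $D_f$ and
$\mathfrak bD_f=D_f$. It follows that $\mathfrak b$ contains a power of
$J$. Therefore $\mathfrak b=\mathfrak b_v=D$, and $I$ is principal.
\end{proof}

\begin{corollary}\label{cor:three}
Let $D$ be a domain with $\gld D\le3$. Then $\Cl(D)=\Pic(D)$. If moreover
$D$ is a Pr\"ufer $v$-multiplication domain, then $D$ is coherent.
\end{corollary}

\begin{proof}
Second syzygies have projective dimension at most one, so the first
assertion follows from Theorem \ref{thm:pd1}.

For the second, let $I=(a_1,\dots,a_N)\ne0$, and let $M\subseteq D^N$ be
the module of relations among the $a_i$. Choose a finitely generated
$H\subseteq I^{-1}$ such that $IH$ is a GV-ideal. The elements
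$h(a_ie_j-a_je_i)$, with $h\in H$ and $e_1,\dots,e_N$ the standard basis,
generate a finitely generated submodule $M_0$ of $M$. For $z=(z_j)\in M$ we
have
$$a_ih\,z=\sum_j z_j\,h(a_ie_j-a_je_i)\in M_0 .$$
Hence $M$ is finitely generated, by Lemma \ref{lem:finite}.
\end{proof}

\begin{theorem}\label{thm:mori}
Let $D$ be a Mori domain.
\begin{enumerate}
\item[(1)] If $\wdim D\le3$ or $\gld D\le4$, then $D$ is a Krull domain.
\item[(2)] If $\wdim D\le2$ or $\gld D\le3$, then $D$ is a locally
factorial Krull domain.
\item[(3)] If $\gld D\le3$, then $D$ is coherent.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A Mori domain is the intersection, with finite character, of its
localizations at the maximal $t$-ideals, and each of these is a Mori domain
with divisorial maximal ideal \cite{Ba}. Localization does not increase
either dimension. So we may assume that $(D,\m,k)$ is local with
$\m\neq0$ divisorial, and we must show that $D$ is a DVR. Since $D$ has the
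ascending chain condition on principal ideals, it is enough to show that
$\m$ is principal.

Choose a finitely generated $J\subseteq\m$ with $J^{-1}=\m^{-1}$, and call
this module $T$. Then $T$ is a second syzygy and $T/D$ is a nonzero
$k$-vector space. Therefore
$$\fd k\le\max\{1,\fd T\},\qquad \pd k\le\max\{1,\pd T\}.$$
If $\wdim D\le3$, then $\fd k\le1$. So $\m$ is flat, and it is principal by
Proposition~\ref{prop:flat}.

If $\gld D\le 4$, then $\pd k\le 2$, that is, $\pd\m\le1$. Suppose that
$\m$ is not principal. Then $\m T=\m$, so $T=(\m:\m)$ is a ring. We
distinguish two cases.

\smallskip
(a) There is an element $x\in\m\setminus\m^2$. We argue as in the usual
proof of Serre's theorem on regular local rings. The module
$k\cong xD/x\m$ is a direct summand of $\m/x\m$, and
$\pd_{D/xD}(\m/x\m)\le\pd_D\m\le1$. So $\m/xD$ is a nonzero projective,
hence free, ideal of the local ring $D/xD$. Thus there is $y\in\m$ such
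that $x,y$ is a regular sequence. This gives $T\subseteq(x,y)^{-1}=D$, a
contradiction.

\smallskip
(b) $\m=\m^2$. Then $\m\otimes_DT/D=0$, so the map $\m\to\m\otimes_DT$ is
onto. It is a right inverse of the multiplication map
$\m\otimes_DT\to\m$, which is therefore an isomorphism. Moreover
$\Tor_i^D(\m,T)=\Tor_{i+1}^D(\m,K/T)=0$ for $i\geq1$. Hence
$\pd_T\m\le1$. Next,
$$(T:JT)=(D:\m J)=(J^{-1}:\m)=(\m^{-1}:\m)=(D:\m^2)=T,$$
so $JT$ is a GV-ideal of $T$. By Lemma \ref{lem:finite}, applied over $T$
with $M=\m$ and $M_0=JT$, the ideal $\m$ of $T$ is finitely generated.
Being also nonzero and idempotent, it contains $1$, a contradiction.

\smallskip
(2) By (1), $D$ is a Krull domain, and we may assume that it is local. Each
divisorial ideal is a $t$-invertible $t$-ideal, hence a second syzygy. So
it is flat or has projective dimension at most one. By Proposition
\ref{prop:flat} or Theorem \ref{thm:pd1}, it is principal.

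\smallskip
(3) This follows from (1) and Corollary \ref{cor:three}.
\end{proof}

\section{Domains of weak global dimension three}\label{sec:three}

In this section we show that the bounds in parts (1) and (2) of Theorem
\ref{thm:mori} are sharp. We will pass from weak to global dimension by a
theorem of C.U.~Jensen \cite{J}:
\begin{equation}\label{eq:jensen}
\gld R\le\wdim R+1\quad\text{for every countable ring }R.
\end{equation}

Let $(R,\m,k)$ be a local domain. A \emph{regular pair} is a regular
sequence of length two in $\m$. We consider the following conditions.

\begin{enumerate}
\item[(A)] Each finite subset of $\m$ is contained in $(a,b)\m$ for some
regular pair $a,b$.
\item[(B)] For each second syzygy $M$ and each $x\in\m$, multiplication by
$x$ on $M$ factors through a free module.
\item[(C)] Each second syzygy is the direct sum of a free module and a
module $N$ with $N=\m N$.
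\end{enumerate}

Condition (A) implies that $\m=\m^2$. The idea of neglecting the modules
killed by an idempotent ideal, which underlies the next two statements,
comes from almost ring theory \cite{GR}.

\begin{lemma}\label{lem:A}
If $R$ satisfies {\rm(A)}, then $\fd\m\le1$, and $\Tor_i^R(\m,L)=0$ for all
$i\geq0$ and all modules $L$ with $\m L=0$.
\end{lemma}

\begin{proof}
The ideal $\m$ is the directed union of the ideals $J$ generated by regular
pairs. Each $J$ has a Koszul resolution $0\to R\to R^2\to J\to0$, so
$\fd\m\le1$. Each $J$ lies in $\m J'$ for some $J'$ in the family. The
inclusion $J\subseteq J'$ lifts to the map of resolutions given by a
$2\times2$ matrix with entries in $\m$ and by its determinant. So
$\Tor_i(J,L)\to\Tor_i(J',L)$ is zero when $\m L=0$, and the direct limit of
these groups vanishes.
\end{proof}

\begin{proposition}\label{prop:criterion}
A local domain $R$ satisfying {\rm(A)}, {\rm(B)} and {\rm(C)} has
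$\wdim R\le3$.
\end{proposition}

\begin{proof}
By (C), it is enough to show that $\fd N\le1$ when $N=\m N$ is a direct
summand of a second syzygy. Since $\fd k\le2$, we have $\Tor_i(k,N)=0$ for
$i\geq1$, and also $k\otimes N=0$. Hence $\m\lt N\cong N$. So, for every
module $L$, there is a spectral sequence
$$E^2_{pq}=\Tor_p(\m,\Tor_q(N,L))\ \Longrightarrow\ \Tor_{p+q}(N,L).$$
By (B), $\m$ kills $\Tor_q(N,L)$ for $q\geq1$. By Lemma \ref{lem:A},
$E^2_{pq}=0$ unless $q=0$ and $p\le1$. Thus $\Tor_2(N,L)=0$.
\end{proof}

Our first examples are unions of local rings of cones over rational normal
curves. Ascending unions of polynomial rings were used by J.~David
\cite{Da} to obtain non-Noetherian factorial domains of finite Krull
dimension.

\begin{theorem}\label{thm:cyclic}
Let $k_0$ be a countable field and let $n\geq2$. There is a countable local
Krull domain $R$ containing $k_0$ such that
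$$\dim R=2,\qquad\wdim R=3,\qquad\gld R=4,\qquad\Cl(R)\cong\SZ/n\SZ .$$
\end{theorem}

\begin{proof}
We carry out the construction for any $n\geq1$, because the case $n=1$ will
be used below.

\smallskip
\emph{The construction.} Let $k_{i+1}=k_i(t_1,t_2,t_3,t_4)$, with four new
indeterminates at each step, and let $T_i=k_i[x_i,y_i]_{(x_i,y_i)}$.
Writing $X=x_{i+1}$ and $Y=y_{i+1}$, we embed $T_i$ in $T_{i+1}$ by
\begin{equation}\label{eq:step}
x_i=t_1X^{n+1}+t_2Y^{n+1},\qquad y_i=t_3X^{n+1}+t_4Y^{n+1}.
\end{equation}
This map is local and flat, because
$k_{i+1}[x_i,y_i]=k_{i+1}[X^{n+1},Y^{n+1}]$. Grade $k_i[x_i,y_i]$ by the
total degree modulo $n$. This ring is integral over its component of degree
zero, which contains $x_i^n$ and $y_i^n$. So $T_i$ is obtained by inverting
elements of degree zero, and it inherits the grading. The embeddings
respect the gradings. We put
$$S=\bigcup_iT_i=\bigoplus_{c\in\SZ/n\SZ}S_c,\qquad R=S_0 .$$
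Then $R$ is local, and its maximal ideal $\m$ is generated by the monomials
of total degree $n$ in $x_i,y_i$, for all $i$. Likewise, for $0<c<n$, the
$R$-module $S_c$ is generated by the monomials of total degree $c$ in
$x_i,y_i$, for all $i$.

\smallskip
\emph{$R$ is a two-dimensional Krull domain.} Let $f\in k_i[x_i,y_i]$ be
irreducible with zero constant term, and let
$\Lambda=k_i[t_1,\dots,t_4,X,Y]$. Solving \eqref{eq:step} for $t_1$ and
$t_3$, we see that
$$\Lambda[1/X]=k_i[x_i,y_i][t_2,t_4,Y,X^{\pm1}],$$
with $t_2,t_4,Y,X$ algebraically independent over $k_i[x_i,y_i]$. So $f$ is
prime in $\Lambda[1/X]$. It is not divisible by $X$ in $\Lambda$, because
$f(t_2Y^{n+1},t_4Y^{n+1})\neq0$. So $f$ is prime in $\Lambda$, and then in
the localization $T_{i+1}$, where it is not a unit. Thus the prime elements
of each $T_i$ remain prime in $S$, and $S$ is factorial.

The grading shows that $R$ is the intersection of $S$ with the quotient
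field of $R$, so $R$ is a Krull domain. As a union of a chain of
two-dimensional rings, $S$ has dimension at most two. Equality holds
because its maximal ideal contains the non-associated primes $x_0$ and
$y_0$. Since $S$ is integral over $R$, also $\dim R=2$.

\smallskip
\emph{Condition} (A). The sequence $X^n,Y^n$ is regular on $S$ by flatness,
and hence on its direct summand $R$. A monomial of degree $n$ in $x_i,y_i$
is a $k_{i+1}$-linear combination of the monomials
$X^{(n+1)j}Y^{(n+1)(n-j)}$, $0\le j\le n$. Each of these is $X^n$ or $Y^n$
times a monomial of degree $n^2$. So $\m\cap T_i\subseteq(X^n,Y^n)\m$.

\smallskip
\emph{Conditions} (B) \emph{and} (C). A matrix $\varphi$ over $R$ has its
entries in some $T_i$. Its kernel over the two-dimensional regular local
ring $T_i$ is free and graded. By Nakayama's lemma it has a basis of
homogeneous elements, and by flatness this is also a basis of the kernel
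over $S$. Taking components of degree zero, we obtain:
\begin{equation}\label{eq:sum}
\text{each second syzygy over $R$ is a finite direct sum of modules $S_c$.}
\end{equation}
Let $0<c<n$. From the generators listed above, $\m=S_cS_{n-c}$. If
$x=\sum_{j=1}^re_jf_j$ with $e_j\in S_c$ and $f_j\in S_{n-c}$, then
multiplication by $x$ is the composite of the maps $S_c\to R^r\to S_c$
given by $(f_j)$ and $(e_j)$. This proves (B). A monomial of degree $c$ in
$x_i,y_i$ is a form of degree $cn+c$ in $X,Y$, so it lies in $\m S_c$. Thus
$S_c=\m S_c$, which proves (C).

\smallskip
\emph{The class group.} Write $x=x_0$ and $y=y_0$. The ideal $\m$ is the
radical of $(x^n,y^n)R$, so no height-one prime of $R$ contains both $x^n$
and $y^n$. From $S=S[1/x]\cap S[1/y]$ we get, for $c\in\SZ$,
$$x^{-c}S_c=R[1/x^n]\cap(y/x)^cR[1/y^n].$$
This is the divisorial ideal with divisor $c\delta$, where $\delta$ is the
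part of the divisor of $y/x$ supported on the primes containing $x^n$. Each
divisorial ideal is a second syzygy of rank one, so by \eqref{eq:sum} the
class of $\delta$ generates $\Cl(R)$. If $n\nmid c$, then $S_c=\m S_c$ is
not cyclic. Hence $\Cl(R)\cong\SZ/n\SZ$.

\smallskip
By Proposition \ref{prop:criterion} and \eqref{eq:jensen}, $\wdim R\le3$
and $\gld R\le4$. For $n\geq2$, both are equalities by Theorem
\ref{thm:mori}(2).
\end{proof}

\begin{remark}\label{rem:one}
For $n=1$ the ring $R=S$ is factorial, and its second syzygies are free by
\eqref{eq:sum}. So $\wdim R\le2$ and $\gld R\le3$. It is not Noetherian,
because $\m=\m^2$. Thus, in contrast with the case of global dimension two
\cite{Hu}, ``coherent'' cannot be replaced by ``Noetherian'' in Theorem
\ref{thm:mori}(3).
\end{remark}

\begin{example}\label{ex:mori}
\textbf{A local Mori domain $D$ with $\wdim D=4$ and $\gld D=5$ which is
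not integrally closed.}

Let $k_0$ be a quadratic extension of a prime field $F$, and let $R$ be the
ring of Remark \ref{rem:one}. Then $R=k+\m$, where $k=\bigcup k_i$. Let
$k'$ be the subfield of $k$ generated over $F$ by all the indeterminates
$t_j$, so that $[k:k']=2$, and put
$$D=k'+\m .$$
This is a countable local domain, and $R$ is a proper integral overring of
$D$.

Let $I$ be a nonzero ideal of $D$. Since $R$ is factorial, there are a
finitely generated $J\subseteq I$ and $h\in K$ with $(R:I)=(R:J)=hR$. Then
$$h\m\subseteq(D:I)\subseteq(D:J)\subseteq hR .$$
As $hR/h\m$ has length two over $D$, after adding finitely many elements of
$I$ to $J$ we get $(D:J)=(D:I)$. So $D$ is a Mori domain.

The ideal $\m$ is the union of the ideals $(x_i,y_i)R$. So it is resolved
by a direct limit of Koszul complexes $R\to R^2$ whose transition matrices
have entries in $\m$. The subcomplexes $D\to D^2$ have the same direct
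limit, because $\m R\subseteq D$. Hence $\fd_D\m\le1$ and $\fd_Dk'\le2$.

Now let $L,L'$ be $D$-modules and put $Z=L\lt_DL'$. The complex
$$k'\lt_DZ\cong(k'\lt_DL)\otimes_{k'}(k'\lt_DL')$$
has no homology in degrees greater than $4$. For $q\geq1$, the module
$\Tor_q^D(R,L)$ embeds in $\Tor^D_q(R/D,L)$, so it is killed by $\m$, and
similarly for $L'$. By Lemma \ref{lem:A},
\begin{align*}
\m\lt_DZ&\cong\m\lt_R(R\lt_DL)\lt_R(R\lt_DL')\\
&\cong\m\lt_R(R\otimes_DL)\lt_R(R\otimes_DL').
\end{align*}
This has no homology in degrees greater than $3$, since $\fd_R\m\le1$ and
$\wdim R\le2$. The sequence $0\to\m\to D\to k'\to0$ now gives
$\Tor_5^D(L,L')=0$. So $\wdim D\le4$, and $\gld D\le5$ by
\eqref{eq:jensen}. Both are equalities by Theorem \ref{thm:mori}(1).
\end{example}

\section{Class groups in weak global dimension three}\label{sec:class}

In this section we start from an arbitrary local Krull domain containing
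$\SQ$ and enlarge it until (A), (B) and (C) hold. Adjoining generic
solutions of equations and passing to a limit is a method due to
M.~Hochster \cite{Ho}; see also W.~Bruns \cite{Br}. The difficulty here is
to stay among local Krull domains while no divisor class is created or
destroyed.

For a Krull domain $A$, let $X^1(A)$ be the set of its height-one primes,
$v_P$ the normalized valuation of $P\in X^1(A)$, and $\Div(A)$ the free
abelian group on $X^1(A)$. We recall three facts (see \cite{F}).

\begin{itemize}
\item A family of discrete valuations of finite character which defines $A$
contains all the essential valuations $v_P$. So a member of such a family
which cannot be omitted is essential.
\item For each $P$ there is an element $c_P$ of the quotient field with
$v_P(c_P)<0$ and $v_Q(c_P)\geq0$ for all $Q\in X^1(A)\setminus\{P\}$.
\item Two nonzero nonunits of a local Krull domain form a regular pair if
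and only if no height-one prime contains both.
\end{itemize}

\begin{definition}
An extension $A\subseteq A'$ of local Krull domains is \emph{conservative}
if:
\begin{enumerate}
\item[(i)] $A'$ dominates $A$ and has the same residue field;
\item[(ii)] over each $P\in X^1(A)$ there lies exactly one
$P'\in X^1(A')$, the valuation $v_{P'}$ extends $v_P$, and the other
height-one primes of $A'$ meet $A$ in zero;
\item[(iii)] the map $\Cl(A)\to\Cl(A')$ induced by $P\mapsto P'$ is
bijective.
\end{enumerate}
\end{definition}

A composite of conservative extensions is conservative, and regular pairs
remain regular under conservative extensions. If $M\subseteq A^N$ is the
kernel of a matrix $\varphi$ over $A$, we write $M_{A'}$ for the kernel of
$\varphi$ over $A'$. Write $M=W\cap A^N$, with $W$ a subspace over the
quotient field. For $P\in X^1(A)$, the module $M_P=W\cap A_P^N$ is a free
direct summand of $A_P^N$. A given basis of $W$ is a basis of $M_P$ for all
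but finitely many $P$: it suffices that its coordinates lie in $A_P$ and
that one of its maximal minors is a unit there.

\begin{lemma}\label{lem:cons}
\begin{enumerate}
\item[(1)] Let $\{A_i\}$ be a chain of local Krull domains in which all
inclusions are conservative. Then $R=\bigcup A_i$ is a local Krull domain,
and each $A_i\subseteq R$ is conservative.
\item[(2)] Let $A\subseteq A'$ be conservative and let $M$ be a second
syzygy over $A$. Then each $A$-linear map $\lambda\colon M\to A'$ extends
to an $A'$-linear map $M_{A'}\to A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each essential valuation of each $A_i$ extends, through the essential
valuations of the larger rings, to a $\SZ$-valued valuation of the quotient
field of $R$. Among the valuations so obtained, those which are nontrivial
on $A_i$ correspond bijectively to $X^1(A_i)$. So this family has finite
character and defines $R$. The elements $c_P$ show that no member can be
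omitted. Thus $R$ is a Krull domain with these essential valuations. It
follows that $\Div(R)=\varinjlim\Div(A_i)$ and
$\Cl(R)=\varinjlim\Cl(A_i)$, and (i)--(iii) hold.

(2) The module $M$ spans $M_{A'}$ over the quotient field of $A'$, and
$\lambda$ extends to a linear form on that span. Let $Q\in X^1(A')$ and
$P=Q\cap A$. Then $A_P$ is a field or a DVR, so $M_P$ is a direct summand
of $A_P^N$, and therefore $M$ generates $(M_{A'})_Q$ over $A'_Q$. Hence
$\lambda(M_{A'})\subseteq\bigcap_QA'_Q=A'$.
\end{proof}

In the next three statements, $(A,\m)$ is a local Krull domain which is not
a field, and $K$ is its quotient field. The first one is our source of
conservative extensions. The linear form $\eps$ selects a maximal ideal at
which no nonzero divisor class becomes trivial.

\begin{lemma}\label{lem:eps}
Let $B$ be a factorial $K$-algebra whose group of units is $K^\times$.
Suppose that each $v_P$, $P\in X^1(A)$, is extended to a $\SZ$-valued
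valuation $w_P$ of the quotient field of $B$, and that for each nonzero
$f\in B$ we have $w_P(f)=0$ for all but finitely many $P$. Put
$$C=\{f\in B\mid w_P(f)\geq0\text{ for all }P\}.$$
Let $\eps\colon B\to K$ be a $K$-linear map with $\eps(1)=1$ such that
\begin{align}
&v_P(\eps(f))\geq w_P(f)&&\text{for all $f\in B$ and all $P$},
\label{eq:e1}\\
&\eps(fg)-\eps(f)\eps(g)\in\m&&\text{for all $f,g\in B$ with $fg\in C$}.
\label{eq:e2}
\end{align}
Then $\n=\{f\in C\mid\eps(f)\in\m\}$ is a maximal ideal of $C$, and
$A\subseteq C_\n$ is conservative. The essential valuations of $C_\n$ are
the $w_P$ and some of those of $B$.
\end{lemma}

\begin{proof}
The $w_P$ and the essential valuations of $B$ form a family of finite
character which defines $C$, and $B$ is the localization of $C$ at
$A\setminus\{0\}$. So $C$ is a Krull domain, and the essential valuations
of $B$ are essential for $C$. The elements $c_P\in K$ show that the $w_P$
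are essential too. Thus $\Div(C)=\Div(A)\oplus\Div(B)$. Since $B$ is
factorial, each divisor of $C$ is equivalent to one in $\Div(A)$. If a
divisor in $\Div(A)$ is principal over $C$, it is the divisor of a unit of
$B$, that is, of an element of $K^\times$. Hence $\Cl(A)\cong\Cl(C)$.

By \eqref{eq:e1}, $\eps(C)\subseteq A$. By \eqref{eq:e2}, $\eps$ induces a
homomorphism of $A$-algebras $C\to A/\m$, with kernel $\n$. This gives (i).
By \eqref{eq:e1} again, the center of each $w_P$ on $C$ lies in $\n$. This
gives (ii) and the last assertion.

The map $\Cl(C)\to\Cl(C_\n)$ is onto, so it remains to show that
$\Cl(A)\to\Cl(C_\n)$ is injective. Let $I$ be a nonprincipal divisorial
ideal of $A$, with divisor $\sum n_PP$. Then $II^{-1}\subseteq\m$. The
corresponding divisorial ideal of $C$ and its inverse are
\begin{align*}
I'&=\{f\in B\mid w_P(f)\geq n_P\text{ for all }P\},\\
I''&=\{g\in B\mid w_P(g)\geq-n_P\text{ for all }P\}.
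\end{align*}
If $f\in I'$ and $g\in I''$, then $\eps(f)\in I$ and $\eps(g)\in I^{-1}$ by
\eqref{eq:e1}, and so $\eps(fg)\in\m$ by \eqref{eq:e2}. Thus
$I'I''\subseteq\n$. In a Krull domain, inverses commute with localization,
so $I'C_\n$ is not principal.
\end{proof}

The first application of Lemma \ref{lem:eps} will give (A) and (C).

\begin{proposition}\label{prop:vector}
Assume that $\SQ\subseteq A$. Let $M\subseteq A^N$ be a second syzygy, and
let $0\neq z\in M$ be such that $\lambda(z)\in\m$ for all
$\lambda\in\Hom_A(M,A)$. Then there are a conservative extension
$(A',\m')$ of $A$ with $|A'|=|A|$, a regular pair $a,b$ in $A'$, and
vectors $u,u'\in M_{A'}$ with coordinates in $\m'$, such that $z=au+bu'$.
\end{proposition}

\begin{proof}
Write $M=W\cap A^N$ and let $s=\dim W$. Let $u,u'$ be generic vectors of
$W$, so that $K[u,u']$ is the ring of polynomial functions on $W\times W$,
and put
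$$B=K[a,b,u,u']/(au+bu'-z).$$
In a basis of $W$ starting with $z$, the equations are $au_1+bu_1'=1$ and
$au_i+bu_i'=0$ for $2\le i\le s$. Given the first, the others say that
$(u_i,u_i')=\tau_i(-b,a)$, where $\tau_i=u_1u_i'-u_1'u_i$. So $B$ is a
polynomial ring in $\tau_2,\dots,\tau_s$ over the coordinate ring of
$\mathrm{SL}_2$. Hence $B$ is factorial, with group of units $K^\times$.

We have $B\subseteq B[1/a]=K[a^{\pm1},b,u']$. For $P\in X^1(A)$, take the
coordinates of $u'$ in a basis of $M_P$, and let $w_P(f)$ be the least
value of $v_P$ on the coefficients of $f$. These Gauss valuations satisfy
the finiteness condition of Lemma \ref{lem:eps}. For
$f=\sum_{n\in\SZ}f_n(b,u')a^n\in B$, put
$$\eps(f)=f_0(0,0).$$
Then $\eps(1)=1$ and \eqref{eq:e1} holds.

To prove \eqref{eq:e2}, let $\p$ be the kernel of the map
$K[b,u']\to K[b^{\pm1}]$ given by $u'\mapsto z/b$. The ring $B$ is
generated over $K[a,b,u']$ by the coordinates of $u=a^{-1}(z-bu')$. So
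$f_n\in\p$ for all $f\in B$ and $n<0$. Let $f,g\in B$ with $fg\in C$. Then
$$\eps(fg)-\eps(f)\eps(g)=\sum_{n\neq0}(f_ng_{-n})(0,0).$$
Each product $h=f_ng_{-n}$ in this sum lies in $\p$, and
$w_P(h)\geq w_P(f)+w_P(g)\geq0$ for all $P$. We claim that $h(0,0)\in\m$.

Write $h=\sum_{j,d\geq0}b^jh_{j,d}(u')$, with $h_{j,d}$ a form of degree
$d$ on $W$. The coefficient of $b^0$ in the identity $h(b,z/b)=0$ gives
$$h(0,0)=-\sum_{d\geq1}h_{d,d}(z).$$
Let $\lambda_d\colon W\to K$ be the differential of $h_{d,d}$ at the point
$z$. In a basis of $M_P$, the coefficients of $h_{d,d}$ and the coordinates
of $z$ lie in $A_P$. So $\lambda_d(M_P)\subseteq A_P$ for all $P$, and
$\lambda_d(M)\subseteq A$. By Euler's formula and the hypothesis on $z$, we
get $d\,h_{d,d}(z)=\lambda_d(z)\in\m$. Since $\SQ\subseteq A$, the claim
follows.

So $A'=C_\n$ is a conservative extension of $A$, of the same cardinality.
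The elements $a,b$ and the coordinates of $u,u'$ in $B^N$ lie in $C$ and
are killed by $\eps$, so they lie in $\m'$. Finally, $w_P(a)=0$ for all $P$
and $(a,b)B=B$. Hence no height-one prime of $A'$ contains both $a$ and
$b$.
\end{proof}

The second application will give (B). This time $\eps$ is a Reynolds
operator. We use two classical theorems of invariant theory \cite{W}. Let
$E$ and $Y$ be matrices of indeterminates of sizes $s\times r$ and
$r\times s$, and let $\Gamma=\mathrm{GL}_r(\SQ)$ act by
$(E,Y)\mapsto(E\gamma^{-1},\gamma Y)$. Then $\SQ[E,Y]$ is a semisimple
$\Gamma$-module, and its ring of invariants is generated by the entries of
$EY$.

\begin{proposition}\label{prop:matrix}
Assume that $\SQ\subseteq A$. Let $M\neq0$ be a second syzygy and let
$0\neq x\in\m$. Then there are a conservative extension $A'$ of $A$ with
$|A'|=|A|$, elements $e_1,\dots,e_r\in M_{A'}$ and $A$-linear maps
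$\lambda_1,\dots,\lambda_r\colon M\to A'$ such that
$$xz=\sum_{j=1}^r\lambda_j(z)e_j\quad\text{for all }z\in M.$$
\end{proposition}

\begin{proof}
Write $M=W\cap A^N$, and let $s=\dim W$ and $r=s+2s^2$. For an $A$-algebra
$\Lambda$, put
$$B(\Lambda)=\Lambda[E,Y]/(EY-x\mathrm{Id}_s).$$

\textbf{Claim.} $B(A)$ is a free $A$-module with a basis containing $1$. If
$\Lambda$ is a domain, so is $B(\Lambda)$. The ring $B(K)$ is factorial,
with group of units $K^\times$.

\smallskip
Split $\{s+1,\dots,r\}$ into $s^2$ two-element sets, one for each
$(\alpha,\beta)$ with $1\le\alpha,\beta\le s$. If $\{j,l\}$ is attached to
$(\alpha,\beta)$, call the four variables in
$$q_{\alpha\beta}=E_{\alpha j}Y_{j\beta}+E_{\alpha l}Y_{l\beta}$$
\emph{distinguished}. Let $\Lambda_0$ be the polynomial ring over $\Lambda$
in the remaining variables, and count degrees in the distinguished
variables only. The $(\alpha,\beta)$ entry of $EY-x\mathrm{Id}_s$ is
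$q_{\alpha\beta}$ plus terms of degree at most one, and different
$q_{\alpha\beta}$ have no variable in common. So, for a
degree-lexicographic order, these entries are monic with pairwise coprime
leading monomials. They therefore form a Gr\"obner basis over any
$\Lambda_0$-algebra $\Lambda_1$. It follows that
$B(\Lambda)\otimes_{\Lambda_0}\Lambda_1$ is free over $\Lambda_1$ on the
standard monomials, and that its associated graded ring is
$$\Lambda_1[\text{distinguished variables}]/(q_{\alpha\beta}).$$
If $\Lambda_1$ is a domain, so is this graded ring. Indeed, for any domain
$\Lambda_2$, the ring $\Lambda_2[Z_1,\dots,Z_4]/(Z_1Z_2+Z_3Z_4)$ is free
over $\Lambda_2$ and becomes a domain over its quotient field, and we apply
this $s^2$ times. Hence $B(\Lambda)\otimes_{\Lambda_0}\Lambda_1$ is a
domain whenever $\Lambda_1$ is.

Taking $\Lambda_1=\Lambda_0$ proves the first two assertions. Now let
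$\Lambda=K$, and let $\Delta\in\Lambda_0$ be the determinant of the first
$s$ columns of $E$. Taking $\Lambda_1=\Lambda_0/(\Delta)$, we see that
$\Delta$ is a prime element of the Noetherian domain $B(K)$. Once $\Delta$
is inverted, the equations just express the first $s$ rows of $Y$ in terms
of the other variables. So $B(K)[1/\Delta]$ is a polynomial ring over $K$
with $\Delta$ inverted. By Nagata's criterion, $B(K)$ is factorial. Its
units have the form $c\Delta^n$ with $c\in K^\times$, and $n=0$ because
$\Delta$ is prime. This proves the Claim.

\smallskip
Put $B=B(K)$, and regard $E$ and $Y$ as linear maps $B^r\to W\otimes_KB$
and $W\otimes_KB\to B^r$ whose composite is multiplication by $x$. For
$P\in X^1(A)$, let $B_P$ be the $A_P$-subalgebra of $B$ generated by the
entries of $E$ and $Y$ with respect to a basis of $M_P$, and let $\pi$ be a
uniformizer of $A_P$. By the Claim, $B_P\cong B(A_P)$ is free over $A_P$,
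$B_P\cap K=A_P$, and $B_P/\pi B_P$ is a domain. Hence
$$w_P(f)=\max\{n\in\SZ\mid f\in\pi^nB_P\}\qquad(0\neq f\in B)$$
defines a valuation extending $v_P$. For all but finitely many $P$, the
number $w_P(f)$ is the least value of $v_P$ on the coefficients of $f$ in
one fixed $K$-basis of $B$. So $w_P(f)=0$ for all but finitely many $P$.

The group $\Gamma$ acts on $B$ by $K$-algebra automorphisms and preserves
each $B_P$. Being a quotient of $K\otimes_\SQ\SQ[E,Y]$, the ring $B$ is a
semisimple $\SQ[\Gamma]$-module. Its invariants are generated over $K$ by
the entries of $EY$, so $B^\Gamma=K$. Let $\eps\colon B\to K$ be the
projection along the sum of the nontrivial simple submodules. It is
$K$-linear, $\eps(1)=1$, and it maps each $\Gamma$-stable $\SQ$-subspace
into itself. Thus $\eps(B_P)\subseteq B_P\cap K=A_P$, which gives
\eqref{eq:e1}.

Setting $E=0$ and $Y=0$ defines a homomorphism of $A_P$-algebras
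$\sigma_P\colon B_P\to A_P/xA_P$. It is $\Gamma$-invariant, so it kills the
nontrivial simple submodules. Therefore $\sigma_P(f)$ is the class of
$\eps(f)$, and
$$\eps(fg)-\eps(f)\eps(g)\in xA_P\quad\text{for }f,g\in B_P .$$
The same holds for $f,g\in B$ with $w_P(fg)\geq0$, since the left side does
not change when $f,g$ are replaced by $\pi^{-n}f,\pi^ng$. So, if $fg\in C$,
the left side lies in $\bigcap_PxA_P=xA\subseteq\m$. This is
\eqref{eq:e2}.

By Lemma \ref{lem:eps}, $A'=C_\n$ is a conservative extension of $A$, where
$C=\bigcap_PB_P$, and $|A'|=|A|$. The columns $e_j$ of $E$, viewed in
$B^N$, have their coordinates in every $B_P$, so they lie in $M_{A'}$. The
rows $\lambda_j$ of $Y$ map $M$ into every $B_P$, and so into $A'$. The
required identity is $EY=x\mathrm{Id}$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:main}
Let $A$ be a local Krull domain containing $\SQ$. Then $A$ is dominated by
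a local Krull domain $R$, with the same cardinality and the same residue
field, such that $\wdim R\le3$ and the natural map $\Cl(A)\to\Cl(R)$ is an
isomorphism.
\end{theorem}

\begin{proof}
We may assume that $A$ is not a field. We build a chain of conservative
extensions $A=A_0\subseteq A_1\subseteq\cdots$, all of cardinality $|A|$.
Given $A_i$, consider all the pairs $(\varphi,x)$ and $(\varphi,z)$, where
$\varphi$ is a matrix over $A_i$ with nonzero kernel, $x$ is a nonzero
nonunit of $A_i$, and $z$ is a nonzero vector in the kernel of $\varphi$.
There are $|A|$ such pairs. Well-order them and treat them one after the
other, taking unions at limit steps by Lemma \ref{lem:cons}(1). Let $A^*$
be the ring obtained before a given pair is treated, and let $M^*$ be the
kernel of $\varphi$ over $A^*$. For a pair $(\varphi,x)$, apply Proposition
\ref{prop:matrix} to $A^*$, $M^*$ and $x$. For a pair $(\varphi,z)$, apply
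Proposition \ref{prop:vector} to $A^*$, $M^*$ and $z$ if its hypothesis
holds, and do nothing otherwise. Let $A_{i+1}$ be the union of the
resulting rings.

Put $R=\bigcup A_i$, and let $\m$ now denote its maximal ideal. By Lemma
\ref{lem:cons}(1), $R$ is a conservative extension of $A$ and of all the
intermediate rings of the construction. Also $|R|=|A|$. By Proposition
\ref{prop:criterion}, it remains to check (A), (B) and (C). Let $M$ be the
kernel of a matrix $\varphi$ over $R$. We may assume that $M\neq0$.

Let $0\neq x\in\m$. The pair $(\varphi,x)$ is defined over some $A_i$, so
it was treated at some stage. By Lemma \ref{lem:cons}(2), the maps
$\lambda_j$ obtained there extend to $R$-linear maps $M\to R$. The identity
$xz=\sum\lambda_j(z)e_j$ holds on $M^*$, which spans $M$ over the quotient
field of $R$, so it holds on $M$. This proves (B).

Next, let $0\neq z\in M$ be such that $\lambda(z)\in\m$ for all
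$\lambda\in\Hom_R(M,R)$. When the pair $(\varphi,z)$ was treated, the
hypothesis of Proposition \ref{prop:vector} held. Otherwise a linear form
on $M^*$ with a unit value at $z$ would extend to $M$, by Lemma
\ref{lem:cons}(2). Therefore
\begin{equation}\label{eq:z}
z=au+bu',
\end{equation}
where $a,b$ is a regular pair in $R$, and $u,u'\in M$ have coordinates in
$\m$. For $M=R^N$ and $z$ any nonzero vector with coordinates in $\m$, this
is (A).

Finally, write $M=F\oplus L$ with $F$ free of the largest possible rank. No
linear form on $M$ takes a unit value at an element $z\in L$, since $Rz$
would then be a free direct summand of $L$. So $L\subseteq\m M$ by
\eqref{eq:z}, whence $L=\m L$. This proves (C).
\end{proof}

\begin{theorem}\label{thm:groups}
Let $G$ be a nontrivial abelian group. There is a local Krull domain $R$
with $\wdim R=3$ and $\Cl(R)\cong G$. If $G$ is countable, then $R$ can be
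taken countable, with $\gld R=4$.
\end{theorem}

\begin{proof}
We first recall a standard construction of a local Krull domain with class
group $G$. Take indeterminates $X_g$ and $Y_g$ of degree $g$, for each
$g\in G$, and let $H$ be the monoid of monomials of degree zero. The
variable $X_g$ is the greatest common divisor of the elements $X_gX_{-g}$
and $X_gY_{-g}$ of $H$, and similarly for $Y_g$. So the inclusion of $H$ in
the monoid of all monomials is a divisor theory, and $H$ is a Krull monoid
with trivial units and class group $G$. By a theorem of L.G.~Chouinard
\cite{Ch}, $\SQ[H]$ is a Krull domain with class group $G$, and each class
contains a divisorial ideal generated by monomials.

Let $A$ be the localization of $\SQ[H]$ at the maximal ideal $\n$ generated
by $H\setminus\{1\}$. If $I$ is a nonprincipal divisorial ideal generated
by monomials, then $II^{-1}$ is spanned by monomials different from $1$. So
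$II^{-1}\subseteq\n$, and $IA$ is not principal. Hence $\Cl(A)\cong G$, and
$A$ is countable if $G$ is.

Theorem \ref{thm:main} and \eqref{eq:jensen} now give a ring $R$ with class
group $G$ and with the stated upper bounds on the dimensions. They are
equalities by Theorem \ref{thm:mori}(2).
\end{proof}

\begin{remark}
In the countable rings of Theorems \ref{thm:cyclic} and \ref{thm:groups},
each nonprincipal divisorial ideal has flat dimension one and projective
dimension two. So the dimension hypotheses in Proposition \ref{prop:flat}
and Theorem \ref{thm:pd1} are best possible, even for local Krull domains.
\end{remark}

Both Proposition \ref{prop:vector} and Proposition \ref{prop:matrix} use
characteristic zero. In positive characteristic, and in Krull dimension
two, we have realized only the finite cyclic groups.

\begin{question}
Does Theorem \ref{thm:groups} remain true if $R$ is required to have a
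given prime characteristic, or to have Krull dimension two?
\end{question}

\end{document}
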